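\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cF}{\mathcal F}
\newcommand{\La}{\operatorname{La}}

\title{A Nearly Tight Bound for Diamond-Free Families}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the leading coefficient in the diamond problem to three decimal places. Write $\La(n,Q_2)$ for the largest number of subsets of $[n]$ among which there is no weak copy of the diamond $Q_2$. We show that
\[
\La(n,Q_2)\le(2.1484+o(1))\binom{n}{\lfloor n/2\rfloor}.
\]
The best previous coefficient was approximately $2.2071$ in general, and $2.15121$ for families on three layers. Tompkins recently gave a construction with coefficient $2.147908\ldots$, which is therefore within $0.0005$ of the optimum.
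\end{abstract}

\maketitle

\section{Introduction}

A family $\cF$ of subsets of $[n]=\{1,\dots,n\}$ is $P$-free, for a finite poset $P$, if no injection from $P$ to $\cF$ sends every relation of $P$ to an inclusion. The largest size of such a family is denoted by $\La(n,P)$. For the diamond $Q_2$, the forbidden configuration consists of four distinct sets with $B\subset X\subset C$ and $B\subset Y\subset C$.

When $P$ is totally ordered, $\La(n,P)$ is given by the theorems of Sperner~\cite{Sperner} and Erd\H{o}s~\cite{Erdos}. The problem for other posets goes back to Katona and Tarj\'an~\cite{KT}. Bukh~\cite{Bukh} and Griggs and Lu~\cite{GL} conjectured that consecutive middle layers are always asymptotically optimal, and Bukh proved this when the Hasse diagram of $P$ is a tree. Ellis, Ivan and Leader~\cite{EIL} found the first counterexamples, using linear algebra.

For the diamond, the conjecture predicted the coefficient $2$. Tompkins~\cite{Tompkins} disproved this by labelling $[n]$ with random vectors over $\mathbb F_4$ and selecting sets from three layers according to their rank. He obtained
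\begin{equation}\label{eqLower}
\La(n,Q_2)\ge(c_4+o(1))\binom{n}{\lfloor n/2\rfloor},
\qquad
c_4=2+\frac{29}{135}\prod_{i=1}^{\infty}(1-4^{-i}),
\end{equation}
where $c_4=2.147908\ldots$. We show that this estimate is almost sharp.

\begin{theorem}\label{thmMain}
We have
\[
\La(n,Q_2)\le(2.1484+o(1))\binom{n}{\lfloor n/2\rfloor}.
\]
Together with \eqref{eqLower}, this gives, for all sufficiently large $n$,
\[
2.1479<\La(n,Q_2)\Big/\binom{n}{\lfloor n/2\rfloor}<2.1485.
\]
\end{theorem}

Our contribution is the upper bound. We do not raise the coefficient in \eqref{eqLower}, and the theorem shows that no construction can raise it by as much as $0.0005$. Whether $c_4$ is the exact answer remains open.

Earlier upper bounds had the coefficients $2.284$ (Axenovich, Manske and Martin~\cite{AMM}), $25/11$ (Griggs, Li and Lu~\cite{GLL}), $2.25$ (Kramer, Martin and Young~\cite{KMY}) and $(3+\sqrt2)/2\approx2.2071$ (Gr\'osz, Methuku and Tompkins~\cite{GMT}). Theorem~\ref{thmMain} thus narrows the gap between the bounds from about $0.0592$ to less than $0.0005$. For families on three layers, Manske and Shen~\cite{MS} obtained $1+2/\sqrt3\approx2.1547$ and raised the problem of extending their argument to all families. Balogh, Hu, Lidick\'y and Liu~\cite{BHLL} lowered the three-layer coefficient to $2.15121$ with flag algebras. Our bound is smaller than both and needs no restriction on the layers.

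The proof is a discharging argument on maximal chains, in the framework of Lubell~\cite{Lubell}. Grouping chains at a minimal member of the family is an idea from \cite{GLL,KMY,GMT}, and our weights, which are reciprocals of degrees, extend those of \cite[Lemma~3]{MS}. There are two rounds. In the first, a switching argument deals with every chain that meets the family in three sets that are not consecutive. In the second, the remaining chains with three members become edges of bipartite graphs, and the $4$-cycles of these graphs locate further chains with at most one member. This round was suggested by the construction in~\cite{Tompkins}, where the $4$-cycles detect the middle-layer sets of corank two.

\section{Proof of Theorem~\ref{thmMain}}

Throughout, $n$ is large, $\subset$ denotes strict inclusion, and $A+x$ and $A-x$ stand for $A\cup\{x\}$ and $A\setminus\{x\}$. Put
\[
c=0.1484.
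\]
Let $\cF$ be $Q_2$-free, and call its elements \emph{members}. After discarding $o\bigl(\binom n{\lfloor n/2\rfloor}\bigr)$ sets, we may assume that all members have size in $[n/3,2n/3]$. A member is \emph{inner} if it is neither minimal nor maximal in $\cF$. The \emph{dual} of a definition or argument is obtained by complementing all sets.

By a \emph{chain} we mean a maximal chain in $2^{[n]}$, and by a \emph{path} a run of consecutive sets of a chain. The members on a chain are its \emph{hits}. Their number $h$ is at most $3$, since four nested sets form a weak diamond. A chain is \emph{heavy} if $h=3$, and \emph{tight} if it has three consecutive hits. The average of $h$ over all chains is
\[
\sum_{A\in\cF}\binom n{|A|}^{-1}\ge|\cF|\Big/\binom n{\lfloor n/2\rfloor}.
\]
Give each chain the charge $2+c-h$. It suffices to prove that the total charge is at least $-O(n!/n)$. Only heavy chains start with negative charge.

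A set $A$ is \emph{high} if there are distinct members $B,X,Y$ with $B\subset X\subset A$ and $B\subset Y\subset A$. Supersets of high sets are high, and no member contains a high set. \emph{Low} sets are defined dually. A high set contains a member, so no set is both high and low.

Among the sets $A-x$ with $x\in A$, let $a(A)$ be the proportion of members and $f(A)$ the proportion of low sets. Among the sets $A+y$ with $y\notin A$, let $b(A)$ be the proportion of members and $g(A)$ the proportion of high sets. Put
\[
u(A)=\sqrt{a(A)b(A)},\qquad v(A)=\sqrt{f(A)g(A)}.
\]
Since $a+f\le1$ and $b+g\le1$, the Cauchy--Schwarz inequality gives $u+v\le1$.

We now describe the first round. Let $B$ be a minimal member, and call a set $A\supseteq B$ \emph{free} if $B$ is the only member in the interval $[B,A]$. For a chain through $B$, list its sets from $B$ upwards as $B=A_0\subset A_1\subset\cdots$. If $t\ge1$ and $A_t$ is free, let
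\[
S_t=\{y\notin A_t: A_t+y\in\cF\text{ and }A_i+y\in\cF\text{ for some }0\le i<t\},
\]
and put $s_t=|S_t|/(n-|A_t|)$. For $y\in S_t$ the index $i$ is unique, and the path
\begin{equation}\label{eqPath}
A_0,\ \dots,\ A_i,\ A_i+y,\ \dots,\ A_t+y
\end{equation}
contains three members. The \emph{class} of $(A_0,\dots,A_t)$ is the set of chains containing \eqref{eqPath} for some $y\in S_t$. Its size is $s_t$ times the number of chains containing $A_0,\dots,A_t$.

Every heavy chain, with hits $B\subset X\subset C$, lies in exactly one class. Indeed, $y$ must be the element added on reaching $X$, and $A_t=C-y$ is free because $X$ is the only member strictly between $B$ and $C$. For such a chain, let $D$ be the set following $B$, and let $E=A_{t-1}+y$ be the set preceding $C$. Thus $D\subseteq X\subseteq E$, and the chain is tight precisely when $D=E$. If $y'\in S_t-y$ has index $i'$, then $E+y'$ properly contains $A_i+y$ and $A_{i'}+y'$, so it is high. Hence
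\begin{equation}\label{eqDegree}
s_t\le g(E)+O(1/n).
\end{equation}

We move charge by the following three rules and by the duals of the first two. Each rule is applied once to each path of the kind it describes.

\smallskip\noindent
\textbf{Rule 1.} If $t\ge1$ and $A_t$ is free, every chain containing $A_0,\dots,A_t$ owes $\min\{c/2,s_t\}$, and the proceeds are shared equally within the class of $(A_0,\dots,A_t)$. If $A_{t+1}$ is not free, the chain pays directly. If $A_{t+1}$ is free, the total owed by the chains containing $A_0,\dots,A_{t+1}$ is paid in equal parts by those among them with $A_{t+2}=A_{t+1}+y$ for some $y\in S_t$. We call these chains \emph{substitutes}.

\smallskip\noindent
\textbf{Rule 2.} Consider the path from $B$ to $E$ of a heavy chain with $E\ne X$, written as in \eqref{eqPath}. Each chain containing $A_0,\dots,A_{t-1},E$ followed immediately by a high set pays $1$. The proceeds are shared equally among the chains containing the original path followed immediately by a member.

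\smallskip\noindent
\textbf{Rule 3.} Consider the path from $D$ to $E$ of a heavy chain with $D\neq E$. Each chain containing this path, with a low set immediately before it and a high set immediately after it, pays $1$. The proceeds are shared equally among the chains containing the path with a member immediately before and after it.

\smallskip
A \emph{segment} is a path of three sets, the second of which is its \emph{centre}. Its charge is the average charge of the chains through it. We need four kinds of segments.
\begin{itemize}
\item A \emph{tight segment} consists of three members.
\item A \emph{half segment} has the form (member, inner member, high set), or the dual form.
\item A \emph{gap} has the form (low set, any set, high set).
\item An \emph{upper flaw} is a segment $(P,Y,C)$ in which $P$ is low, $Y$ is neither low nor a member, and $C$ is a maximal member that is not minimal. \emph{Lower flaws} are dual.
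\end{itemize}
Chains through these segments have $3$, $2$, at most $1$, and exactly $1$ hit, respectively. By inspecting the neighbours of the hits, we see that a chain with a hit contains at most one such segment. A chain without hits contains at most two gaps. If it contains two, their centres are consecutive, since the low sets form an initial part of the chain and the high sets a disjoint final part.

\begin{proposition}\label{propFirst}
After the first round, the following hold.
\begin{enumerate}
\item[(a)] Every chain that is not tight has charge at least $-O(1/n)$.
\item[(b)] Chains through tight segments, half segments and gaps have paid nothing.
\item[(c)] Every flaw has charge at least $1$.
\end{enumerate}
\end{proposition}

\begin{proof}
If $A_{t+1}$ is free, it is disjoint from $S_t$. The substitutes in Rule~1 therefore form a proportion at least $s_t$ of the chains containing $A_0,\dots,A_{t+1}$, and each pays at most $1$. For a substitute, $A_{t+2}$ is the first set that is not free. It is high, since it properly contains $A_i+y$ and $A_t+y$. So $B$ is the only hit.

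A payer in Rule~2 also has $B$ as its only hit. Its first set that is not free is $E$, which is not high, and the payer determines $y$, $i$ and hence the original path. A payer in Rule~3 has the inner member $X$ as its only hit, and $D$ and $E$ are its first set that is not low and its last set that is not high.

Consequently a chain makes at most one of these payments or their duals, and only if it has exactly one hit. In addition it pays at most $c/2$ directly under Rule~1, for its last free set, and at most $c/2$ under the dual rule. This proves (a) for chains with $h\le2$.

A chain pays under Rule~1 or~2 only if the set $A_1$ following its minimal hit is neither a member nor high. Together with the dual statement and the condition $D\ne E$ in Rule~3, this proves (b).

A chain through an upper flaw $(P,Y,C)$ can pay only under the duals of Rules~1 and~2, with $(A_0,A_1,A_2)=(C,Y,P)$. The low set $P$ contains no member. Hence the dual of Rule~2 does not apply, and the dual sets $S_t$ are empty for $t\ge2$. The debt for $t=1$ is at most $c/2$ per chain, and it is settled among the chains through the flaw. Their average charge remains at least $1+c/2$. This and its dual give (c).

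It remains to prove (a) for a heavy chain that is not tight. It starts with $c-1$, pays at most $c/2$ if $D\ne X$, pays at most $c/2$ if $E\ne X$, and pays nothing else. Rule~1 gives it $\min\{1,c/(2s_t)\}$, and the dual rule gives a corresponding amount. If either amount is $1$, we are done. Otherwise put
\[
\xi=\frac{g(E)}{1-g(E)},\qquad \eta=\frac{f(D)}{1-f(D)}.
\]
By \eqref{eqDegree} and its dual, the two amounts total at least
\[
\frac c2\Bigl(2+\frac1\xi+\frac1\eta\Bigr)-O(1/n).
\]
If $E\ne X$, Rule~2 gives the chain $g(E)/b(E)\ge\xi$. If $D\ne X$, the dual rule gives it at least $\eta$. Rule~3 gives it at least $\xi\eta$.

If both $D\ne X$ and $E\ne X$, the final charge is, up to $O(1/n)$, at least
\[
c-1+\frac c{2\xi}+\xi+\frac c{2\eta}+\eta\ge c-1+2\sqrt{2c}>0.
\]
Otherwise we may assume by duality that $D=X\ne E$. The final charge is then, up to $O(1/n)$, at least
\[
\frac{3c}2-1+\frac c{2\xi}+\xi(1+\eta)+\frac c{2\eta}
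\ge-0.7774+0.544\sqrt{1+\eta}+\frac{0.0742}\eta .
\]
This is positive for $\eta\ge5/4$, because $0.544\cdot1.5>0.8$. For $\eta<5/4$ we have $\sqrt{1+\eta}\ge1+0.4\eta$, so it is at least
\[
-0.7774+0.544+2\sqrt{0.2176\cdot0.0742}>0.\qedhere
\]
\end{proof}

In the second round, charge moves only between segments whose centres have the same size $k\in[n/3,2n/3]$. All these segments lie on equally many chains, so we may treat their charges as amounts to be transferred: a segment pays or receives an amount when each chain through it does. Put $N=k(n-k)$, the number of segments with a given centre.

For a $k$-set $Z$, let $G_Z$ be the bipartite graph between $Z$ and $[n]\setminus Z$ in which $xy$ is an edge when
\[
(Z-x,\ Z-x+y,\ Z+y)
\]
is a tight segment. Each tight segment is an edge of exactly one such graph. Let $d(x)$ and $d(y)$ be the degrees of $x$ and $y$ divided by $n-k$ and $k$, respectively. For the path $(A_0,A_1)=(Z-x,Z)$, the set $S_1$ is the neighbourhood of $x$. Thus in the first round the edge $xy$ received
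\begin{equation}\label{eqReceived}
\min\Bigl\{1,\frac c{2d(x)}\Bigr\}+\min\Bigl\{1,\frac c{2d(y)}\Bigr\}.
\end{equation}
If $X=Z-x+y$ is its centre, then \eqref{eqDegree} and its dual give
\begin{equation}\label{eqDegrees}
d(x)\le g(X)+O(1/n),\qquad d(y)\le f(X)+O(1/n).
\end{equation}

With the convention $1/0=\infty$, define
\[
\omega=\min\Bigl\{2.1,\frac{1+c}{u^2}\Bigr\},\qquad
\gamma=\begin{cases}0.108\,\omega^{1/4}&\text{if }v\le1/2,\\0&\text{if }v>1/2.\end{cases}
\]
We write $\omega(X)$ and $\gamma(X)$ for their values at $u=u(X)$ and $v=v(X)$. A vertex of $G_Z$ is \emph{large} if $d\ge c/2$. An edge is \emph{active} if both its ends are large and its centre $X$ satisfies $v(X)\le1/2$.

A \emph{square} is a $k$-set $Z$ together with an ordered quadruple $(x,x',y,y')$ of distinct elements, with $x,x'\in Z$, such that $xy$, $xy'$, $x'y$ and $x'y'$ are active edges of $G_Z$. Writing $A=Z-x-x'$, we call
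\[
X=A+x+y\quad\text{and}\quad X'=A+y+y'
\]
the \emph{source} and the \emph{target} of the square. The source is the centre of the edge $x'y$. The \emph{value} of the square is $\omega(X)/N$. These notions are self-dual. We first borrow the value of every square, and afterwards show how to repay it.

\begin{proposition}\label{propTight}
Using the borrowed values, charge can be redistributed among the tight segments so that each one, with centre $X$, has charge at least
\[
c-1+\min\Bigl\{1,\frac{0.1241}{v(X)}+\gamma(X)\Bigr\}-O(1/n).
\]
\end{proposition}

\begin{proof}
Fix $Z$, and let $r$ and $r'$ be the proportions of large vertices on the two sides of $G_Z$. For every large vertex $z$, take $0.01215/d(z)$ from each edge at $z$. This collects $0.01215(r+r')N$.

Let $w(x,y)=\omega(Z-x+y)^{1/4}$ on active edges, and $w(x,y)=0$ on all other pairs. Let $\bar w$ be the mean of $w$, and let $T$ be the mean of
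\[
w(x,y)\,w(x,y')\,w(x',y)\,w(x',y')
\]
over all $N^2$ quadruples. Suppose that $\bar w>0$. Two applications of the Cauchy--Schwarz inequality, on the large vertices, give the standard estimate $T\ge\bar w^4/(rr')^2$. Since $(rr')^{2/3}\le(r+r')/2$, the AM--GM inequality yields
\[
T+0.01215(r+r')\ge\frac{\bar w^4}{(rr')^2}+3(0.3)^4(rr')^{2/3}\ge4(0.3)^3\bar w=0.108\,\bar w.
\]

The product of the four weights of a square is at most the average of $\omega$ over the centres of its four edges. The set of squares is invariant under exchanging $x,x'$ and under exchanging $y,y'$. Moreover, only $O(n\,e(G_Z))$ quadruples with $x=x'$ or $y=y'$ contribute to $T$. Hence the squares at $Z$ have total value at least $NT-O(e(G_Z)/n)$. With this and the amount collected, we can give every active edge $0.108\,w(x,y)-O(1/n)$.

Apart from its initial charge $c-1$, an edge with an end that is not large still holds at least $1$, by \eqref{eqReceived}. Since $c/2-0.01215=0.06205$, any other edge holds at least
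\[
0.06205\Bigl(\frac1{d(x)}+\frac1{d(y)}\Bigr)+\gamma(X)-O(1/n).
\]
The result follows from \eqref{eqDegrees} and $1/f+1/g\ge2/v$.
\end{proof}

For each member $X$ of size $k$, pool the charges of the tight segments, half segments and gaps centred at $X$. If $X$ is inner, these form proportions $u^2$, $ag+fb\ge2uv$ and $v^2$ of the segments centred at $X$. If $X$ is not inner, then $u=0$ and the gaps still form a proportion $v^2$. By Propositions~\ref{propFirst} and~\ref{propTight}, the pool of $X$ contains at least $N\bigl(\Phi(u,v)-O(u^2/n)\bigr)$, where
\[
\Phi(u,v)=u^2\Bigl(c-1+\min\Bigl\{1,\frac{0.1241}v+\gamma\Bigr\}\Bigr)+2cuv+(1+c)v^2.
\]
The next lemma says how much a pool can afford to repay.

\begin{lemma}\label{lemNumerical}
Let $u,v\ge0$ and $u+v\le1$. Put $\Psi_1=v^2\min\{1+c,\,2.1v^2\}$ if $u<2/3$, and $\Psi_1=0$ otherwise. Put $\Psi_2=7v^2/30$ if $u<3/5$ and $v\le1/2$, and $\Psi_2=0$ otherwise. Then $\Phi(u,v)\ge\Psi_1+\Psi_2$.
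\end{lemma}

\begin{proof}
Write $\Psi=\Psi_1+\Psi_2$. In every case $\Psi\le(1+c)v^2$. We may therefore assume that $u,v>0$ and that the minimum in $\Phi$ is attained by its second term. Then
\begin{equation}\label{eqRatio}
\frac{\Phi-\Psi}{u^2}=\gamma-0.8516+\frac{0.1241}v+0.2968\,\frac vu+\frac{1.1484v^2-\Psi}{u^2}.
\end{equation}
For fixed $v$ and $\Psi$, the right-hand side is nonincreasing in $u$. For $v\le1/2$ we have $\gamma\ge\min\{0.13,\,0.1118u^{-1/2}\}$.

\emph{Case 1: $u\ge2/3$.} Here $\Psi=0$ and $v\le1/3$, and we may take $u=1-v$. With $\xi=v/u$, the expression \eqref{eqRatio} is at least the smaller of $p(\xi)+0.13$ and $p(\xi)+0.1118\sqrt{1+\xi}$, where
\[
p(\xi)=-0.7275+\frac{0.1241}\xi+0.2968\xi+1.1484\xi^2 .
\]
Both functions have second derivative greater than $2$ for $\xi>0$. At $\xi=1/3$, their values exceed $0.0013$ and $0.0004$, and their derivatives have absolute values below $0.055$ and $0.007$, respectively. Since $0.0013>0.055^2/4$ and $0.0004>0.007^2/4$, both functions are positive.

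\emph{Case 2: $u<2/3$ and $v\le1/2$.} Here $\gamma\ge0.13$. By monotonicity, it suffices to show that
\[
u^2\Bigl(\frac{0.1241}v-0.7216\Bigr)+0.2968uv+(1.1484-\theta)v^2-2.1v^4\ge0
\]
for $(u,\theta)=(2/3,0)$ and for $(u,\theta)=(3/5,7/30)$. Write $v=0.3+\delta$. For $0<v\le1/2$,
\[
\frac1v\ge\frac{10}3-\frac{100}9\delta+\frac{200}9\delta^2,\qquad
v^4\le0.0081+0.108\delta+0.82\delta^2.
\]
The two expressions are therefore at least
\[
0.0088-0.048|\delta|+0.65\delta^2\quad\text{and}\quad 0.0079-0.004|\delta|+0.18\delta^2,
\]
both of which are positive.

\emph{Case 3: $v>1/2$.} Here $\gamma=\Psi_2=0$, and we may again take $u=1-v$. Using $0.1241/v\ge0.1241$, we get
\[
\Phi-\Psi\ge(1-v)(1.0243v-0.7275)+\max\{0,\,1.1484v^2-2.1v^4\}.
\]
The first term is nonnegative for $v\ge0.72$. On $[0.5,0.72]$, the function $(1-v)(1.0243v-0.7275)+1.1484v^2-2.1v^4$ is concave, and it exceeds $0.03$ at both endpoints.
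\end{proof}

Consider a square with source $X=A+x+y$ and target $X'=A+y+y'$. The definition of $G_Z$ shows that
\begin{equation}\label{eqSquare}
\begin{gathered}
X-y\text{ and }X+x'\text{ are members},\\
X'-y\text{ and }X'-y'\text{ are low},\qquad
X'+x\text{ and }X'+x'\text{ are high}.
\end{gathered}
\end{equation}
Attach the square to the gap $(X'-y',X',X'+x)$, whose two ends are also $X-x$ and $X+y'$. The gap determines $X$, $X'$, $x$ and $y'$. By \eqref{eqSquare}, there are at most $N\min\{u(X)^2,v(X')^2\}$ choices for $(y,x')$. So the squares attached to this gap have total value at most
\begin{equation}\label{eqGap}
\omega(X)\min\{u(X)^2,v(X')^2\}\le\min\{1+c,\,2.1v(X')^2\}.
\end{equation}

Call a square \emph{exceptional} if its target $X'$ is a member, $u(X')\ge2/3$, and its source satisfies $u(X)\ge3/5$. These squares will be repaid by flaws.

\begin{lemma}\label{lemFlaws}
The total value of the exceptional squares with $|Z|=k$ is at most the number of flaws whose centres have size $k$.
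\end{lemma}

\begin{proof}
For an exceptional square, $X$ and $X'$ are inner members. Write $a,b,f,g$ for the parameters of $X$, and $a',b',f',g'$ for those of $X'$. From $u+v\le1$ and $g\le1-ab$ we obtain
\begin{equation}\label{eqBounds}
fg\le\frac4{25},\qquad g\le\frac{16}{25},\qquad f'g'\le\frac19,\qquad g'\le\frac59.
\end{equation}
An \emph{upper witness} of the square is an element $z\notin X\cup X'$ such that $X+z$ and $X'+z$ are members. \emph{Lower witnesses} are dual. Since $X\cup X'$ is high, there are at least $(b+b'-1)(n-k)$ upper witnesses. Dually, there are at least $(a+a'-1)k$ lower witnesses. Also
\begin{equation}\label{eqWitness}
(b+b'-1)+(a+a'-1)\ge2u(X)+2u(X')-2\ge\frac8{15}.
\end{equation}

To each exceptional square with an upper witness $z$ we assign an upper flaw, using the first of the following cases that applies. In each case we count the pairs (square, witness) that can give a fixed flaw, using \eqref{eqSquare} and \eqref{eqBounds}. Note that $X+z$ and $X'+z$ are maximal members that are not minimal.

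\emph{Case 1: $A+y+z$ is neither low nor a member.} Take the flaw
\[
(A+y,\ A+y+z,\ X+z).
\]
It determines $z$, $x$ and $X$. There are at most $g(n-k)$ choices for $y'$, which determines $X'$, and then at most $f'g'N$ choices for $(y,x')$. This gives at most $\frac{16}{225}N(n-k)$ pairs.

\emph{Case 2: $A+y'+z$ is neither low nor a member.} Take the flaw
\[
(A+y',\ A+y'+z,\ X'+z).
\]
It determines $z$, $y$ and $X'$. There are at most $f'g'^2N(n-k)\le\frac5{81}N(n-k)$ choices for $(y',x,x')$.

\emph{Case 3: each of $A+y+z$ and $A+y'+z$ is low or a member.} Then $A+z$ is low: either it lies in a low set, or it lies in two members below the member $X'+z$. The set $A+x+z$ is not low, since it contains the member $A+x$. It is not a member, since it would form a diamond with $A+x$, $X$ and $X+z$. Take the flaw
\[
(A+z,\ A+x+z,\ X+z).
\]
It determines $x$, $y$ and $C=X+z$. Let $m$ be the number of members of size $k$ contained in $C$. Any two of them have a low intersection. So each possible source $X=C-z$ satisfies $m\le kf+1$, and hence $mg\le4k/25+1$. There are at most $m$ choices for $z$, so there are at most $(4k/25+1)(n-k)$ choices for $(z,y')$. These determine $X'$, and leave at most $\frac59(n-k)$ choices for $x'$. This gives at most $\bigl(\frac4{45}+O(1/n)\bigr)N(n-k)$ pairs.

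Since $\frac{16}{225}+\frac5{81}+\frac4{45}<\frac29$, each upper flaw arises from at most $\frac29N(n-k)$ pairs. Dually, each lower flaw arises from at most $\frac29Nk$ pairs consisting of a square and a lower witness. If there are $M$ exceptional squares and $F$ flaws, then \eqref{eqWitness} gives $\frac8{15}M\le\frac29NF$. The total value of these squares is at most $2.1M/N\le\frac78F$.
\end{proof}

We can now repay the value of every square. There are four possibilities for its source $X$ and target $X'$.

First suppose that $X'$ is not a member. Then the gap to which the square is attached pays. Chains through this gap have no hits and still hold $2+c$. By \eqref{eqGap}, a chain on which only one gap pays can afford this. Otherwise the chain contains a path $P_0,P_1,P_2,P_3$ on which both segments are paying gaps. Let $X$ be the source belonging to the first gap, so that $P_0\subset X\subset P_2$. Whenever $X-y$ is a member, $P_2-y$ is not low. Hence $a(X)+f(P_2)\le1+O(1/n)$. By the left-hand side of \eqref{eqGap}, the chain pays at most
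\[
2.1a(X)+2.1f(P_2)\le2.1+O(1/n)<2+c.
\]

Next suppose that $X'$ is a member with $u(X')<2/3$. Then the pool of $X'$ pays. There are $Nv(X')^2$ gaps centred at $X'$, so by \eqref{eqGap} it pays at most $N\Psi_1$ in this way.

Next suppose that $X'$ is a member with $u(X')\ge2/3$, and that $u(X)<3/5$. Then the pool of $X$ pays. We have $v(X)\le1/2$, because $X$ is the centre of an active edge. At most $Nv(X)^2$ gaps have the form $(X-x,X-x+y',X+y')$. Since $v(X')\le1/3$, each relevant gap carries value at most $2.1/9=7/30$, by \eqref{eqGap}. So the pool pays at most $N\Psi_2$ in this way.

All remaining squares are exceptional. By Lemma~\ref{lemFlaws} and Proposition~\ref{propFirst}(c), the flaws can pay for them.

By Lemma~\ref{lemNumerical}, each pool ends with a deficit of at most $O(1/n)$ per tight segment in it. The flaws together end with nonnegative charge, as does every chain without hits. All other chains have charge at least $-O(1/n)$, by Proposition~\ref{propFirst}(a). The total charge is therefore at least $-O(n!/n)$, and Theorem~\ref{thmMain} follows.\qed

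\begin{remark}
In the construction of~\cite{Tompkins}, a typical inner member has $u\approx3/4$ and $v\approx1/4$, which is where Case~1 of Lemma~\ref{lemNumerical} is nearly an equality. We conjecture that $\La(n,Q_2)=(c_4+o(1))\binom n{\lfloor n/2\rfloor}$. Our argument does not prove this, nor that the normalized limit exists. A proof along these lines would apparently have to account for sets of every corank, and to use the fact that the order of a field is an integer.
\end{remark}

\section{Use of automated tools}

This manuscript, including its proof, was produced by an AI language model. The proof relies on no computer calculation, and the numerical estimates can be checked by hand.

\end{document}
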